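\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
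\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Power variations of discretely sampled semilinear SPDEs:\\
asymptotic normality for all regularities and beyond smooth perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
\begin{tabular}{l p{370pt}}
\hline\\[-.6em]
\textsc{Abstract}: &
We study higher order power variations of a semilinear SPDE with additive noise, observed at one time on a spatial grid in dimension $d\le3$. For $d=1$, Cialenco, Kim and Pasemann proved asymptotic normality when the spatial regularity $s$ is a half-integer and the nonlinear part of the solution gains more than half a derivative. They left the other values of $s$ open. We prove the central limit theorem for every $s>0$, on any bounded domain, for differences of order $M>s+d/4$ and a gain larger than $d/2$. Neither threshold can be lowered in general. For local nonlinearities we nevertheless go below the gain $d/2$. A leading term of odd order, such as transport, creates no bias. One of even order creates an explicit bias, which Richardson extrapolation removes. In particular, for $d=1$ and trace class noise, the central limit theorem holds for fractional advection-diffusion and Burgers equations in the whole semilinear range.\\[.4em]
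\textsc{Keywords}: & statistical inference for SPDEs; $\Delta$-power variations; central limit theorem; frozen coefficients; discrete sampling\\
\textsc{MSC2020}: & Primary 60F05; Secondary 60H15, 62M40, 62F12.\\[.4em]
\hline
\end{tabular}}

\section{Introduction}

This paper is motivated by the problem of estimating $\theta>0$ or $\sigma>0$ in the equation
\begin{equation}\label{eq:spde}
\dd X_t=\bigl(-\theta(-\Delta)^{\alpha/2}X_t+F(X_t)\bigr)\dd t+\sigma(-\Delta)^{-\gamma}\dd W_t ,
\end{equation}
from the values of $X_t$ at a single time $t>0$ on a spatial grid of mesh $h\asymp1/N$. Here $\Delta$ is the Dirichlet Laplacian of a bounded domain $\cD\subset\R^d$, and $W$ is a cylindrical Wiener process on $L^2(\cD)$. The spatial regularity of the solution is
\[
s=2\gamma+\alpha/2-d/2 .
\]
Spatial variations of linear equations in dimension one were used for estimation in \cite{PT,CH,MT,HT21}; see \cite{BT,Ch,Bo} for increments in time. For nonlinear equations with $\alpha=2$ and white noise, there are central limit theorems in the reaction-diffusion case \cite{HT23}, and consistency results for Burgers and Allen--Cahn equations and rough Burgers-type systems \cite{AT,COT1,COT2}. Semilinear equations have also been treated under local measurements, which are continuous in time \cite{ACP,JP}.

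The closest work is that of Cialenco, Kim and Pasemann \cite{CKP}, who introduced the $\Delta$-power variation, built from differences of order $M$, in order to handle arbitrarily regular solutions. Their main result \cite[Theorem~5.6]{CKP} assumes that $d=1$, $\gamma>1/4$, $s\notin\N$ and $M>s+1/2$. It also assumes that the solution differs from that of the linear equation by a function which is smoother by $\eta>1/2$ derivatives. The conclusion is convergence with error $o_\bP(N^{-1/2+\eps})$, and a central limit theorem if $s\in1/2+\N_0$. For other $s$, they point to the lack of a representation of the solution by a fractional Brownian motion (fBm) that is stronger than equivalence of laws, and state this as an open problem.

We settle this problem. Theorem~\ref{thm:main}(i) gives the central limit theorem, at rate $N^{d/2}$, for every $s>0$, every real power $q\ge1$ and $d\le3$, provided that $M>s+d/4$ and $\eta>d/2$. Both thresholds are sharp. The representation by an fBm is in Remark~\ref{rem:fbm}.

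The hypothesis $\eta>d/2$ excludes natural equations. A transport term has $\eta=\alpha-1$, so one needs $\alpha>3/2$ when $d=1$, and the classical case $\alpha=2$ is lost when $d\ge2$. Theorem~\ref{thm:main}(ii) goes below this threshold for local nonlinearities of order $k<\alpha$, for which $\eta=\alpha-k$. It requires only $\eta+\beta>d/2$, where $\beta$ is the space-time H\"older exponent of the arguments of the nonlinearity. If $k$ is odd, the central limit theorem holds unchanged. If $k$ is even, it holds after subtracting an explicit polynomial in $h^\eta$ with random coefficients. In the setting of \cite{CKP}, the condition $\eta+\beta>1/2$ is automatic for all $F(u)=\sum_{n\le k}\partial_x^nG_n(x,u)$ with $1\le k<\alpha$.

The main idea is to compare $X_t$ near each point with the solution of a linear equation whose coefficients are frozen at that point. A frozen term of odd order only changes the phases of the Fourier modes, and so leaves the law at time $t$ unchanged. However, the frozen coefficients are rough and depend on the noise. We deal with this by a dyadic telescoping argument, which allows any dependence (Section~\ref{sec:pert}). The Gaussian limit theorem is proved in Section~\ref{sec:gauss}, the SPDE and the estimators are treated in Section~\ref{sec:spde}, and Section~\ref{sec:ex} contains examples.

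Several tools come from elsewhere. Families of solutions with frozen coefficients are central to the work of Otto and Weber \cite{OW} on quasilinear equations. The telescoping is a discrete form of nonlinear Young integration \cite{CG}, and sewing arguments were applied to power variations of paths controlled by an fBm in \cite{LT,LW}. Our moment bound follows Nourdin and Nualart \cite{NN}, and the localization by finite propagation speed follows \cite{CGT}. Couplings of Gaussian fields up to a regular remainder appear in \cite{JSW}. The Gaussian limit theorem is a variant of those in \cite{BM,IL}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\le3$, $\alpha,\theta,\sigma>0$ and $\gamma\in\R$ are such that $s>0$. We fix $0<t\le T$, a real number $q\ge1$ and an integer $M>s$, and put
\[
\nu=M-s,\qquad \phi(z)=|z|^q,\qquad \tau_q=\E\phi(\cN(0,1)),\qquad \jb{x}=1+|x| .
\]
The constant implicit in $\lesssim$ does not depend on $N$, on dyadic scales or on the points involved. In pathwise statements it may be random. We write $f\preceq g$ if $f\lesssim h^{-\eps}g$ for every $\eps>0$. Convergence $\cZ_N\to\cZ$ in law is called \emph{mixing} if $(\cZ_N,Y)\to(\cZ,Y)$ in law for every random variable $Y$, with $\cZ$ independent of $Y$.

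Let $Q=x_0+[0,Nh]^d$ be a fixed cube, so that $h\asymp1/N$, and let $x_i=x_0+hi$ for $i\in\Z^d$. Let $\Delta_hf(x)=f(x+he_1)-f(x)$. For a fixed step width $w\in\N$ and $\cI=\{0,\dots,N-wM\}^d$, set
\[
Z_i^{(w)}(f)=(wh)^{-s}\Delta_{wh}^Mf(x_i),\qquad
V_N^{(w)}(f)=\frac1{|\cI|}\sum_{i\in\cI}\phi\bigl(Z^{(w)}_i(f)\bigr),\qquad V_N=V_N^{(1)} .
\]
For $d=1$, $V_N$ is the statistic $V_{q,M,s,N}$ of \cite{CKP} multiplied by $N/(N-M+1)$. Its limit will be $V_\infty$, where
\[
C_M(s)=\frac1{(2\pi)^d}\int_{\R^d}\frac{|e^{\ii\xi_1}-1|^{2M}}{|\xi|^{2s+d}}\,\dd\xi,\qquad
\varsigma^2=\frac{\sigma^2}{2\theta}C_M(s),\qquad V_\infty=\tau_q\varsigma^q .
\]

We denote by $\cC^\rho$, $\rho>0$, the H\"older--Zygmund spaces, with $\cC^0:=L^\infty$, and by $(P_j)_{j\ge0}$ the Littlewood--Paley blocks on $\R^d$. A family of distributions is \emph{negligible on} an open set $O$ if it is bounded in $\cS'(\R^d)$ and in $C^\infty(O)$.

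Next we introduce the fields with frozen coefficients. Fix a smooth even function $\zeta:\R\to[0,1]$ that vanishes near $0$ and equals one outside a bounded set. Fix an integer $0\le k<\alpha$ and put $\eta=\alpha-k$. For $v=(v_\mu)_{|\mu|=k}\in\R^m$ define
\[
A=\zeta(|\nabla|)|\nabla|^\alpha,\qquad T_v=\sum_{|\mu|=k}v_\mu\partial^\mu,\qquad L_v=-\theta A+T_v,\qquad
\mathsf r_v(\xi)=\operatorname{Re}\sum_{|\mu|=k}v_\mu(\ii\xi)^\mu .
\]
Note that $\mathsf r_v=0$ when $k$ is odd. All estimates below are uniform for $v$ in bounded sets.

\begin{lemma}\label{lem:kernel}
For $j\ge0$, $u\in[0,T]$ and a multi-index $\mu$, the kernel of $\partial^\mu P_je^{uL_v}$ has the form
\[
2^{j|\mu|}e^{-cu2^{j\alpha}}\,2^{jd}\mathcal K(2^j\,\cdot\,),
\]
where $c>0$ is fixed and $\mathcal K$ ranges over a bounded subset of $\cS(\R^d)$. For $j\ge1$ all moments of $\mathcal K$ vanish. Consequently, if a family $f$ is bounded in $\cS'(\R^d)$ and in $\cC^\rho(O)$, $\rho\ge0$, then on compact subsets of $O$
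\begin{equation}\label{eq:schauder}
|\partial^\mu P_je^{uL_v}f|\lesssim2^{j(|\mu|-\rho)}e^{-cu2^{j\alpha}} .
\end{equation}
If $f$ is only bounded in $\cS'(\R^d)$, then \eqref{eq:schauder} holds with some negative $\rho$.
\end{lemma}

\begin{proof}
For large $j$ and $|\xi|\asymp1$, the symbol of $L_v$ at $2^j\xi$ is $2^{j\alpha}(-\theta|\xi|^\alpha+O(2^{-j\eta}))$, also after differentiation in $\xi$. The finitely many remaining $j$ are harmless since $u\le T$. This gives the form of the kernel. For \eqref{eq:schauder}, split $f$ by a cutoff supported in $O$, and use the vanishing moments for the inner part and the decay of $\mathcal K$ for the outer part. The last claim holds because bounded subsets of $\cS'$ are equicontinuous.
\end{proof}

Let $W$ be a cylindrical Wiener process on $L^2(\R^d)$, and put
\begin{equation}\label{eq:U}
U_r=\sigma\int_0^re^{-\theta(r-r')A}\zeta(|\nabla|)|\nabla|^{-2\gamma}\dd W_{r'},\qquad
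U^v_r=U_r+\int_0^re^{(r-r')L_v}T_vU_{r'}\,\dd r' .
\end{equation}
The second formula is pathwise, so it defines $U^v$ for all $v$ at once. For each fixed $v$, $U^v$ is a.s.\ given by the first formula with $L_v$ in place of $-\theta A$.

\begin{lemma}\label{lem:path}
Almost surely, for every $\mu$ and $\eps>0$, uniformly in $r\le T$, $j\ge0$ and $x\in\R^d$,
\[
|\partial^\mu P_jU_r^v(x)|+2^{j\eta}|\nabla_v\partial^\mu P_jU_r^v(x)|\lesssim2^{j(|\mu|-s+\eps)}\jb{x}.
\]
\end{lemma}

\begin{proof}
The Gaussian field $2^{js}P_jU$ is stationary in $x$ and has bounded variance. Its increments have variance $\lesssim2^{2j}|x-x'|^2+2^{j\alpha}|r-r'|$. By Kolmogorov's criterion, its supremum over $[0,T]$ times a unit cube has $L^p$ norm $\lesssim2^{j\eps/2}$ for every $p$. Summing $p$-th moments over $j$ and the unit cubes, with $p>d$, gives $|P_jU_r(x)|\lesssim2^{j(\eps-s)}\jb x$. Now apply Lemma~\ref{lem:kernel} to \eqref{eq:U} and to the identity
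$\partial_{v_{\mu'}}U^v_r=\int_0^re^{(r-r')L_v}\partial^{\mu'}U^v_{r'}\dd r'$.
The time integral gains $2^{-j\alpha}$ and the derivative costs $2^{jk}$.
\end{proof}

Let $J=\lfloor d/(2\eta)\rfloor$. When $\nu>d/4$, we have $J\eta<2\nu$, and the integrals
\[
c_n(v)=\frac{\sigma^2}{2\theta(2\pi)^d}\int_{\R^d}\frac{|e^{\ii\xi_1}-1|^{2M}}{|\xi|^{2s+d}}
\Bigl(\frac{\mathsf r_v(\xi)}{\theta|\xi|^\alpha}\Bigr)^n\dd\xi,\qquad0\le n\le J,
\]
converge. Here $c_0=\varsigma^2$. We define polynomials $\mathsf b_n(v)$ by the expansion, as $z\to0$,
\begin{equation}\label{eq:bn}
\tau_q\Bigl(\sum_{n=0}^Jc_n(v)z^n\Bigr)^{q/2}=V_\infty+\sum_{n=1}^J\mathsf b_n(v)z^n+O(z^{J+1}).
\end{equation}
They vanish if $v=0$ or if $k$ is odd.

\begin{lemma}\label{lem:cov}
\begin{enumerate}[(i)]
\item Let $0<\eta_0\le\eta$, $\eta_0<\nu$ and $\iota,\iota'\in\{0,1\}$, and let $\partial_v$ be the derivative in one coordinate of $v$. Then
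\[
\bigl|\operatorname{Cov}\bigl(\partial_v^\iota Z_i^{(w)}(U^v_t),\partial_v^{\iota'}Z_{i'}^{(w')}(U^v_t)\bigr)\bigr|
\lesssim\bigl(h\jb{i-i'}\bigr)^{(\iota+\iota')\eta_0}\jb{i-i'}^{-2\nu}.
\]
\item If $\nu>d/4$, then $\operatorname{Var}Z^{(w)}_i(U^v_t)=\sum_{n=0}^Jc_n(v)(wh)^{n\eta}+o(h^{d/2})$.
\item As $N\to\infty$, $\operatorname{Cov}\bigl(Z^{(w)}_i(U_t),Z^{(w')}_{i'}(U_t)\bigr)\to\varsigma^2\rho_{ww'}(i-i')$, where
\[
\rho_{ww'}(i)=\frac{(ww')^{-s}}{(2\pi)^dC_M(s)}\int_{\R^d}e^{\ii\xi\cdot i}\,
\frac{(e^{\ii w\xi_1}-1)^M(e^{-\ii w'\xi_1}-1)^M}{|\xi|^{2s+d}}\,\dd\xi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial_v=\partial_{v_\mu}$. The fields $\partial_v^\iota U^v_t$ and $\partial_v^{\iota'}U^v_t$ are jointly stationary, and their cross-covariance is the inverse Fourier transform $\check g$ of
\[
g(\xi)=\sigma^2\zeta^2|\xi|^{-4\gamma}(\ii\xi)^{\iota\mu}(-\ii\xi)^{\iota'\mu}
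\int_0^tu^{\iota+\iota'}e^{2u(\mathsf r_v(\xi)-\theta\zeta|\xi|^\alpha)}\dd u,\qquad\zeta=\zeta(|\xi|).
\]
Since $4\gamma+\alpha=2s+d$, this is a symbol of order $-2s-d-(\iota+\iota')\eta$.

(i) Put $c=(\iota+\iota')\eta_0<2\nu$. Then $\xi_1^{2M}g$ is a symbol of order $2\nu-c-d>-d$, so $|\partial_1^{2M}\check g(x)|\lesssim|x|^{c-2\nu}$ for $x\neq0$. For large $|i-i'|$, the covariance is therefore $\lesssim h^{2\nu}(h|i-i'|)^{c-2\nu}$. For bounded $|i-i'|$, it is
$\lesssim h^{-2s}\int(1\wedge|h\xi|)^{2M}|\xi|^{-2s-d-c}\dd\xi\lesssim h^c$.

(ii) For $\iota=\iota'=0$ and large $|\xi|$,
\[
g(\xi)=\frac{\sigma^2}{2\theta|\xi|^{2s+d}}\Bigl[\sum_{n=0}^J\Bigl(\frac{\mathsf r_v(\xi)}{\theta|\xi|^\alpha}\Bigr)^n+O(|\xi|^{-(J+1)\eta})\Bigr].
\]
Integrate against $(2\pi)^{-d}(wh)^{-2s}|e^{\ii wh\xi_1}-1|^{2M}$. Bounded frequencies contribute $O(h^{2\nu})$, both to the variance and to each term of the sum. By scaling, the $n$-th term gives $c_n(v)(wh)^{n\eta}$. The remainder gives $O(h^c)$ for every $c<2\nu\wedge(J+1)\eta$, and this minimum exceeds $d/2$.

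(iii) Substitute $\xi\mapsto\xi/h$ and use dominated convergence.
\end{proof}

\section{Controlled perturbations of higher order power variations}\label{sec:pert}

The following notion replaces the smooth perturbations of \cite[Section~3]{CKP}.

\begin{definition}\label{def:contr}
Let $\kappa>0$ and $b\in(0,1]$. A random continuous function $Y$ on $\R^d$ with compact support is \emph{$(\kappa,b)$-controlled} with (random) coefficient $a:Q\to\R^m$ if, almost surely, for every $\mu$ and small $\eps>0$, we have $a\in\cC^{b-\eps}(Q)$ and
\begin{equation}\label{eq:contr}
\bigl|\partial^\mu P_j(Y-U^v_t)(x)\bigr|_{v=a(x)}\lesssim2^{j(|\mu|-s-\kappa+\eps)},\qquad x\in Q,\ j\ge0 .
\end{equation}
We require $\kappa\le\eta+b$, unless $a\equiv0$, in which case we take $b=1$.
\end{definition}

Nothing is assumed about the joint law of $Y$, $a$ and $W$. If $a\equiv0$, all terms involving $v$ are to be omitted from the proofs in this section. We fix $w$, and write $Z_i^v=Z_i^{(w)}(U^v_t)$. For $x$ in the convex hull of $\{x_i:i\in\cI\}$, put
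\[
\mathsf d_xf=(wh)^{-s}\Delta^M_{wh}f(x),\qquad y_N(x)=\mathsf d_x\bigl(Y-U_t^{v}\bigr)\big|_{v=a(x)} .
\]
Thus $Z^{(w)}_i(Y)=Z_i^{a(x_i)}+y_N(x_i)$.

\begin{lemma}\label{lem:y}
If $Y$ is $(\kappa,b)$-controlled, then for $h\le\ell\lesssim1$ and $|x-x'|\lesssim\ell$,
\[
|y_N(x)|\preceq h^\kappa+h^\nu,\qquad|y_N(x)-y_N(x')|\preceq h^\kappa+h^\nu\ell^b+h^\nu\ell^{\kappa-\nu}.
\]
\end{lemma}

\begin{proof}
Let $R^x_j=P_j(Y-U_t^{a(x)})$, so that $y_N(x)=\sum_j\mathsf d_xR_j^x$. For $x,x',z\in Q$, Lemma~\ref{lem:path} gives the first of the following bounds. Together with \eqref{eq:contr} at $z$, it gives the second:
\begin{align*}
|\partial^\mu(R^x_j-R^{x'}_j)(z)|&\lesssim2^{j(|\mu|-s-\eta+\eps)}|x-x'|^{b-\eps},\\
|\partial^\mu R^x_j(z)|&\lesssim2^{j(|\mu|-s+\eps)}\bigl(2^{-j\kappa}+2^{-j\eta}|z-x|^{b-\eps}\bigr).
\end{align*}
We use $\kappa\le\eta+b$ repeatedly. The second bound with $\mu=0$ yields
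$\sum_{2^{-j}<h}|\mathsf d_xR^x_j|\preceq h^\kappa$.
For $2^{-j}\ge h$, we estimate the difference by the $M$-th derivative and get
$|\mathsf d_xR^x_j|\preceq h^\nu2^{j(\nu-\kappa)}$. Summing proves the first claim. It also shows that the scales $2^{-j}<\ell$ contribute $\preceq h^\kappa+h^\nu\ell^{\kappa-\nu}$ to $y_N(x)$ and to $y_N(x')$. For $2^{-j}\ge\ell$,
\begin{align*}
|\mathsf d_xR^x_j-\mathsf d_{x'}R^{x'}_j|
&\le|\mathsf d_xR^x_j-\mathsf d_{x'}R^{x}_j|+|\mathsf d_{x'}(R^x_j-R^{x'}_j)|\\
&\preceq h^\nu\bigl(\ell\,2^{j(1+\nu-\kappa)}+\ell^b2^{j(\nu-\eta)}\bigr)\lesssim h^\nu\ell^b2^{j(b+\nu-\kappa)} .
\end{align*}
The sum over these $j$ is $\preceq h^\nu(\ell^b+\ell^{\kappa-\nu})$.
\end{proof}

We can now expand the variation of a controlled function. Put
\begin{equation}\label{eq:ZB}
\cZ_N^{(w)}=N^{d/2}\bigl(V^{(w)}_N(U_t)-\E V^{(w)}_N(U_t)\bigr),\qquad
B_n=\frac1{|Q|}\int_Q\mathsf b_n(a(x))\,\dd x .
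\end{equation}

\begin{theorem}\label{thm:pert}
Let $Y$ be $(\kappa,b)$-controlled, and assume that $\nu>d/4$ and $\nu+b>d/2$. Then, for every $\eps>0$,
\begin{equation}\label{eq:expansion}
V^{(w)}_N(Y)=V_\infty+\sum_{n=1}^J(wh)^{n\eta}B_n+N^{-d/2}\cZ^{(w)}_N+O_\bP(h^{\kappa-\eps})+o_\bP(h^{d/2}).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the mean.} For deterministic $(v,y)\in\R^m\times\R$, let
\[
\Phi(v,y)=\E\phi(Z_i^v+y),\qquad\Psi_i(v,y)=\phi(Z^v_i+y)-\Phi(v,y).
\]
By Lemma~\ref{lem:cov}(ii), $\operatorname{Var}Z_i^v$ is bounded above and below for large $N$. Hence $\Phi$ is smooth and even in $y$, and by \eqref{eq:bn}, for $|y|\le1$,
\[
\Phi(v,y)=V_\infty+\sum_{n=1}^J\mathsf b_n(v)(wh)^{n\eta}+o(h^{d/2})+O(y^2).
\]
We substitute $(v,y)=(a(x_i),y_N(x_i))$ and average over $i$. By Lemma~\ref{lem:y}, $y_N^2\preceq h^{2\kappa}+h^{2\nu}$. Replacing the Riemann sums by the integrals $B_n$ costs $\preceq h^{\eta+b}$. It remains to bound
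\[
\mathcal E_N=\frac1{|\cI|}\sum_{i\in\cI}\bigl[\Psi_i(a(x_i),y_N(x_i))-\Psi_i(0,0)\bigr].
\]

\emph{Step 2: sums over blocks.} We choose three exponents. If $\eta<\nu$, let $\eta_0=\eta$; otherwise take $\eta_0\in(0,\nu)$ with $\eta_0+b>d/2$. Take $\nu_0$ with $d/4<\nu_0<\nu\wedge(d/2)$, and put $\eps_0=\eta_0\wedge(\nu-\nu_0)$.

Let $I\subset\cI$ lie in a cube of side $n\lesssim N$. Put $\ell=nh$, $\lambda=\ell^{\eta_0}n^{-\eps_0}$ and $S_I=\sum_{i\in I}\Psi_i$. The function $S_I$ is locally Lipschitz in $(v,y)$, and its derivatives are given almost everywhere by the chain rule. We claim that, for $p\ge2$, bounded $v$ and $|y|\le1$,
\begin{equation}\label{eq:blocks}
\|\partial_yS_I(v,y)\|_{L^p(\Omega)}\lesssim n^{d-\nu_0},\qquad
\|\nabla_vS_I(v,y)\|_{L^p(\Omega)}\lesssim\lambda\bigl(n^{d/2}+|y|\,n^{d-\nu_0}\bigr).
\end{equation}
By the choice of $\nu_0$,
\[
\sum_{i,i'\in I}\jb{i-i'}^{-2\nu_0}\lesssim n^{2d-2\nu_0},\qquad\sum_{i,i'\in I}\jb{i-i'}^{-4\nu_0}\lesssim n^d .
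\]
So the first bound in \eqref{eq:blocks} follows from Lemma~\ref{lem:cov}(i) and Lemma~\ref{lem:moment} with rank one, applied to the centered variables $\phi'(Z^v_i+y)-\E\phi'(Z^v_i+y)$.

For the second, let $\chi_i$ be independent standard normal variables, independent of $W$, and put
\[
\xi_i=(\xi_i^1,\xi_i^2)=\bigl(Z^v_i,\ \lambda^{-1}\partial_vZ_i^v+\chi_i\bigr),\qquad f(\xi)=\phi'(\xi^1+y)\,\xi^2 .
\]
For $i,i'\in I$ we have $(h\jb{i-i'})^{\eta_0}\lesssim\lambda\jb{i-i'}^{\eps_0}$. By Lemma~\ref{lem:cov}(i), the entries of $\E\xi_i\xi_{i'}^\top$ are then $\lesssim\jb{i-i'}^{-2\nu_0}$. Thanks to $\chi_i$, the covariance matrix of $\xi_i$ is uniformly nondegenerate. Moreover,
\[
\lambda^{-1}\partial_vS_I=\E\Bigl[\sum_{i\in I}\bigl(f(\xi_i)-\E f(\xi_i)\bigr)\Bigm|W\Bigr].
\]
The projection of $f(\xi_i)$ on the first chaos is determined by $\E[f(\xi_i)\xi_i]$. This vector vanishes at $y=0$ by parity. It is Lipschitz in $y$, as one sees by shifting the Gaussian density. So the projection is $O(|y|)$ in $L^p$. We apply Lemma~\ref{lem:moment} with rank one to these projections, and with rank two to the rest. Jensen's inequality then gives \eqref{eq:blocks}.

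\emph{Step 3: telescoping.} A \emph{block} of level $n=1,2,4,\dots$ is a nonempty intersection $I$ of $\cI$ with a dyadic cube of side $n$. We stop at the first level with a single block. There are $\lesssim(N/n)^d$ blocks of level $n$. Choose a grid point $x_I$ with index in $I$, and put $(v_I,y_I)=(a(x_I),y_N(x_I))$. Let $I^+$ be the parent of $I$; for the top block put $(v_{I^+},y_{I^+})=(0,0)$. Then
\[
\mathcal E_N=\frac1{|\cI|}\sum_I\bigl[S_I(v_I,y_I)-S_I(v_{I^+},y_{I^+})\bigr].
\]
Fix a small $\eps>0$. By Lemma~\ref{lem:y} there are events $\Omega_K$, with $\bP(\Omega_K)\to1$ as $K\to\infty$, on which the following holds. All parameters lie in the box
\[
\Xi=[-K,K]^m\times[-\bar y,\bar y],\qquad\bar y=Kh^{-\eps}(h^\kappa+h^\nu),
\]
and for every block of level $n$, including the top one,
\[
|v_I-v_{I^+}|\le\delta_v:=Kh^{-\eps}\ell^b,\qquad
|y_I-y_{I^+}|\le\delta_y:=Kh^{-\eps}\bigl(h^\kappa+h^\nu\ell^b+h^\nu\ell^{\kappa-\nu}\bigr).
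\]
The two parameter points therefore lie in a sub-box of $\Xi$ with sides $\delta_v\wedge2K$ and $\delta_y\wedge2\bar y$. Its volume is $\gtrsim h^{m+1}|\Xi|$. We rescale it to the unit cube and apply Morrey's inequality with $p>(m+1)/\eps$. On $\Omega_K$, this gives
\[
|S_I(v_I,y_I)-S_I(v_{I^+},y_{I^+})|\lesssim h^{-\eps}\bigl(\delta_v\|\nabla_vS_I\|_{L^p(\Xi)}+\delta_y\|\partial_yS_I\|_{L^p(\Xi)}\bigr),
\]
where $\Xi$ carries the normalized Lebesgue measure and the constant is deterministic. The right side no longer involves $a$ or $Y$, and its expectation is bounded by Fubini's theorem and \eqref{eq:blocks}. Since $\delta_v\lambda\bar y\lesssim h^{-\eps}\delta_y$, the contribution of level $n$ to $\E[1_{\Omega_K}|\mathcal E_N|]$ is
\[
\lesssim h^{-3\eps}\Bigl[\ell^{b+\eta_0}n^{-d/2-\eps_0}+\bigl(h^\kappa+h^\nu\ell^b+h^\nu\ell^{\kappa-\nu}\bigr)n^{-\nu_0}\Bigr],\qquad\ell=nh .
\]
For fixed $h$, each term is a multiple of a power of $n$. It is thus largest at $n=1$ or at $n\asymp1/h$, and the bracket is
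\[
\lesssim h^\kappa+h^{b+\eta_0}+h^{\nu+b}+h^{d/2+\eps_0}+h^{\nu+\nu_0}.
\]
Each exponent here is at least $\kappa$ or strictly larger than $d/2$. There are $O(\log N)$ levels, and $\eps$ and $K$ are arbitrary. This proves \eqref{eq:expansion}.
\end{proof}

\section{The case of the stationary Gaussian field}\label{sec:gauss}

Let $\phi=\tau_q+\sum_{n\ge2}\phi_nH_n$ be the Hermite expansion of $\phi$. Only even $n$ occur, and $\phi_2=q\tau_q/2\ne0$. Put
\[
\Sigma_{ww'}=\sum_{n\ge2}n!\,\phi_n^2\sum_{i\in\Z^d}\rho_{ww'}(i)^n .
\]

\begin{theorem}\label{thm:gauss}
Let $\nu>d/4$ and $\bar w\in\N$. The matrix $\Sigma=(\Sigma_{ww'})_{w,w'\le\bar w}$ is finite and positive definite, and $(\cZ_N^{(w)})_{w\le\bar w}\to\cN(0,\varsigma^{2q}\Sigma)$ in law. The convergence is mixing.
\end{theorem}

\begin{proof}
Take $d/4<\nu_0<\nu\wedge(d/2)$. By Lemma~\ref{lem:cov}, the variances of the $Z_i^{(w)}(U_t)$ tend to $\varsigma^2$. Their correlations tend to $\rho_{ww'}$, and are dominated by $C\jb{i-i'}^{-2\nu_0}$, which is square summable. So the covariances of the components of $\cZ_N^{(w)}$ in the $n$-th chaos converge to the $n$-th terms of $\varsigma^{2q}\Sigma$. Their variances are at most $Cn!\phi_n^2$, uniformly in $N$ and $n$. It is therefore enough to treat finitely many chaoses.

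Let $\mathsf R=(\jb{i-i'}^{-2\nu_0})_{i,i'\in\cI}$. The squared norm of any nontrivial contraction of the $n$-th kernel with itself is
\[
\lesssim N^{-2d}\operatorname{tr}\mathsf R^4\le N^{-2d}\|\mathsf R\|_{\rm op}^2\|\mathsf R\|_{\rm HS}^2\lesssim N^{-2d}N^{2d-4\nu_0}N^d\longrightarrow0 .
\]
We apply Theorem~\ref{thm:fourth} to these components together with finitely many fixed Wiener integrals. It gives joint convergence, with a limit independent of the Wiener integrals. Since $\cZ^{(w)}_N$ is a function of $W$, the convergence is mixing.

Each chaos contributes a positive semidefinite matrix to $\Sigma$. By Parseval's identity, the quadratic form of the second chaos at $\omega\in\R^{\bar w}$ is a positive multiple of
\[
\int_{[-\pi,\pi]^d}\Bigl(\sum_w\omega_ww^{-2s}|e^{\ii w\xi_1}-1|^{2M}\Bigr)^2\Bigl(\sum_{z\in\Z^d}|\xi+2\pi z|^{-2s-d}\Bigr)^2\dd\xi .
\]
This is positive for $\omega\ne0$, because the trigonometric polynomials have distinct degrees.
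\end{proof}

\section{Semilinear SPDEs on a bounded domain}\label{sec:spde}

Let $\cD\subset\R^d$ be a bounded open set containing $Q$, and let $\Lambda=(-\Delta)^{1/2}$. Denote by $H^n$, $n\in\R$, the Hilbert scale of $\Lambda$. Since $C_c^\infty(\cD)\subset H^n$, elements of $H^{-n}$ restrict to distributions on $\cD$. Recall that $\Lambda^{-n}$ is Hilbert--Schmidt for $n>d/2$. We choose $\zeta$ equal to one on the spectrum of $\Lambda$. We also extend $W$ to $L^2(\R^d)$ by an independent noise outside $\cD$, so that $U$ and $X$ are defined on the same probability space.

As in \cite{CKP}, a solution $X$ of \eqref{eq:spde} is taken as given, and it is split as
\[
X=\overline X+\widetilde X,\qquad\overline X_r=\sigma\int_0^re^{-\theta(r-r')\Lambda^\alpha}\Lambda^{-2\gamma}\dd W_{r'} .
\]
We consider two alternative conditions, which are to hold almost surely.

\begin{enumerate}
\item[\bf(S)] $\widetilde X_t$ is of class $\cC^{s+\eta'}$ near $Q$, for some $\eta'>d/2$.
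\item[\bf(L)] There are integers $0\le k_0\le k<\alpha$, with $k_0<s$, and smooth functions $G_\mu$, such that $\bX=(\partial^{\mu'}X)_{|\mu'|\le k_0}$ is locally bounded on $(0,T]\times\cD$ and
\[
F(X_r)=\sum_{|\mu|\le k-k_0}\partial^\mu\bigl[G_\mu(\,\cdot\,,\bX_r)\bigr]\quad\text{as distributions on }\cD .
\]
Moreover, $\widetilde X$ and $F(X)$ are locally bounded on $(0,T]$ with values in some $H^{-n}$, and $\partial_r\widetilde X=-\theta\Lambda^\alpha\widetilde X+F(X)$.
\end{enumerate}

For $d=1$, (S) is what \cite[Proposition~5.2]{CKP} derives from the hypothesis on $F$ in the main theorem there. Condition (L) involves no growth assumption on $G_\mu$, and its last sentence only specifies in which sense $X$ is a solution. Under (L), we put
\begin{equation}\label{eq:exponents}
\eta=\alpha-k,\qquad b=(s-k_0)\wedge1,\qquad\beta=b\wedge\frac\alpha2,\qquad\kappa=\eta+\beta .
\end{equation}
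The coefficient $a(x)\in\R^m$ is defined by the principal part of the linearization of $F$:
\begin{equation}\label{eq:a}
T_{a(x)}=\sum_{|\mu|=k-k_0}\ \sum_{|\mu'|=k_0}g_{\mu\mu'}(x)\,\partial^{\mu+\mu'},\qquad
g_{\mu\mu'}(x)=\frac{\partial G_\mu}{\partial u_{\mu'}}(x,\bX_t(x)).
\end{equation}

We first pass from $\cD$ to $\R^d$. In what follows, $O\Subset\cD$ is an arbitrary open set containing $Q$, and $\chi\in C_c^\infty(\cD)$ equals one near $\overline O$.

\begin{proposition}\label{prop:local}
\begin{enumerate}[(i)]
\item If $f$ ranges over a bounded subset of some $H^{-n}$, then $\chi\Lambda^\alpha f-A(\chi f)$ is negligible on $O$.
\item For all $n\in\N$ and $c<1/2$, the Gaussian field $\overline X-U$ belongs a.s.\ to $C^c([0,T];C^n(\overline O))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be an even symbol on $\R$. Away from the origin, $\hat g$ agrees with a Schwartz function. Cutting off $\hat g$, we write $g=g_1+g_2$, where $\hat g_1$ is supported in $(-\delta,\delta)$, and $g_2$ is an even Schwartz function that depends linearly and continuously on $g$. Let $\delta$ be small and $\varphi\in C_c^\infty(O)$. By finite propagation speed and uniqueness for the wave equation,
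$\cos(\tau\Lambda)\varphi=\cos(\tau|\nabla|)\varphi$ for $|\tau|\le\delta$, and this function is supported in the interior of $\{\chi=1\}$. Pairing with $\hat g_1$ gives $g_1(\Lambda)\varphi=g_1(|\nabla|)\varphi$, with the same support property.

(i) Take $g(\lambda)=\zeta(\lambda)|\lambda|^\alpha$. By duality, the difference equals $g_2(\Lambda)f-g_2(|\nabla|)(\chi f)$ on $O$. The first term is bounded in every $H^{n'}$, hence in $C^\infty(O)$ by interior elliptic regularity. The second is bounded in $C^\infty(O)$ because $\chi f$ is bounded in a Sobolev space on $\R^d$. Boundedness in $\cS'$ is clear.

(ii) Take $g^u(\lambda)=\zeta(\lambda)|\lambda|^{-2\gamma}e^{-\theta u\zeta(\lambda)|\lambda|^\alpha}$ for $u\in[0,T]$. On $O$,
\[
\overline X_r-U_r=\sigma\int_0^rg_2^{r-r'}(\Lambda)\,\dd W_{r'}-\sigma\int_0^rg_2^{r-r'}(|\nabla|)\,\dd W_{r'} .
\]
Both $g^u$ and $\partial_ug^u$ are bounded families of symbols, so $u\mapsto g_2^u$ is Lipschitz with values in $\cS(\R)$. The first integral therefore has increments of mean square $\lesssim|r-r'|$ in every $H^{n'}$. The same holds for the second in every local Sobolev norm. Kolmogorov's criterion and the Sobolev embedding, applied with a slightly larger $O$, complete the proof.
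\end{proof}

\begin{remark}\label{rem:fbm}
This yields the representation asked for in \cite{CKP}. Let $d=1$ and $s=n+H$, with $n\in\N_0$ and $0<H<1$. The spectral density of $U_t$ is
\[
f=f_0\,\zeta\,(1-e^{-2\theta t\zeta|\xi|^\alpha})\le f_0:=\frac{\sigma^2}{4\pi\theta}|\xi|^{-2s-1}.
\]
Add to $\partial_x^nU_t(x)-\partial_x^nU_t(0)$ an independent Gaussian process that vanishes at $0$ and has stationary increments with spectral density $\xi^{2n}(f_0-f)$. This process is smooth, since the density decays rapidly. The sum equals $\sigma(C_1(H)/2\theta)^{1/2}B^H$ for a standard fBm $B^H$. Hence, \emph{almost surely}, $\overline X_t$ is the $n$-fold integral of $\sigma(C_1(H)/2\theta)^{1/2}B^H$ plus a function in $C^\infty(\cD)$.
\end{remark}

The next two propositions show that (L) makes the solution a controlled function. Put $E=\chi\widetilde X$. By (L) and Proposition~\ref{prop:local}(i),
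\begin{equation}\label{eq:E}
\partial_rE=-\theta AE+\sum_{|\mu|\le k-k_0}\partial^\mu\bigl[\chi G_\mu(\cdot,\bX)\bigr]+\mathcal R ,
\end{equation}
where $(\mathcal R_r)$ is negligible on $O$, for $r$ in compact subsets of $(0,T]$.

\begin{proposition}\label{prop:reg}
Assume (L), and let $0<\rho<s-k_0$ and $c<\beta/\alpha$. Locally uniformly on $(0,T]\times\cD$,
\[
\bX_r\in\cC^\rho,\qquad\widetilde X_r\in\cC^{\rho+k_0+\eta},\qquad|\bX_r(x)-\bX_{r'}(x)|\lesssim|r-r'|^c .
\]
\end{proposition}

\begin{proof}
Suppose that $\bX_r\in\cC^\rho$ locally uniformly, for some $0\le\rho<s-k_0$. By (L), this is true for $\rho=0$. Then $\chi G_\mu(\cdot,\bX_r)\in\cC^\rho$. Apply Duhamel's formula to \eqref{eq:E} from a small positive time, and use \eqref{eq:schauder} with $v=0$. The initial term and $\mathcal R$ contribute less than any power of $2^{-j}$. On compact subsets of $O$, we get
\[
|\partial^{\mu'}P_jE_r|\lesssim2^{j(|\mu'|+k-k_0-\rho-\alpha)}=2^{j(|\mu'|-\rho-k_0-\eta)}\quad\text{for every }\mu' .
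\]
Since $O$ and the starting time are arbitrary, $\widetilde X_r\in\cC^{\rho+k_0+\eta}$ locally uniformly. By Lemma~\ref{lem:path} and Proposition~\ref{prop:local}(ii), $\overline X_r\in\cC^{s-\eps}$ locally uniformly. We may thus replace $\rho$ by $(\rho+\eta)\wedge(s-k_0-\eps)$. Finitely many iterations prove the first two claims.

Now let $|\mu'|\le k_0$, and take $\rho$ close to $s-k_0$. Equation \eqref{eq:E} gives $|\partial_r\partial^{\mu'}P_jE_r|\lesssim2^{j(\alpha-\rho-\eta)}$, so that
\[
|\partial^{\mu'}(E_r-E_{r'})|\lesssim\sum_j\bigl(1\wedge2^{j\alpha}|r-r'|\bigr)2^{-j(\rho+\eta)}\lesssim|r-r'|^c .
\]
For the Gaussian part, with $c<c'<\beta/\alpha$,
\[
\E|\partial^{\mu'}(U_r-U_{r'})(x)|^2\lesssim\int\zeta(|\xi|)\bigl(1\wedge|r-r'||\xi|^\alpha\bigr)|\xi|^{-2(s-k_0)-d}\dd\xi\lesssim|r-r'|^{2c'} .
\]
Kolmogorov's criterion and Proposition~\ref{prop:local}(ii) give the last claim.
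\end{proof}

\begin{proposition}\label{prop:contr}
Under (L), the function $\chi X_t$ is $(\kappa,b)$-controlled, with the exponents \eqref{eq:exponents} and the coefficient \eqref{eq:a}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reg}, $a\in\cC^{b-\eps}(Q)$. Also $\kappa\le\eta+b$, and \eqref{eq:contr} is trivial for $j=0$. Fix $x\in Q$ and $j\ge1$, and put $v=a(x)$ and $R=E+U-U^v$. All bounds below are uniform in $x$. The difference $\chi X-(E+U)$ is negligible on $O$, so it suffices to estimate $\partial^{\mu''}P_jR_t(x)$ for each $\mu''$. By \eqref{eq:U} and \eqref{eq:E}, for $r\in[t/2,t]$,
\begin{equation}\label{eq:R}
\partial_rR=L_vR+\sum_{|\mu|=k-k_0}\partial^\mu f_{\mu,r}+\sum_{|\mu|<k-k_0}\partial^\mu\bigl[\chi G_\mu(\cdot,\bX_r)\bigr]+\mathcal R',
\end{equation}
where $\mathcal R'$ is negligible on $O$ and
\[
f_{\mu,r}(z)=\chi(z)\Bigl[G_\mu(z,\bX_r(z))-\sum_{|\mu'|=k_0}g_{\mu\mu'}(x)\,\partial^{\mu'}X_r(z)\Bigr].
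\]

Take a non-integer $\rho\in(0,s-k_0)$ and $0<c<\beta/\alpha$. We claim that there is a polynomial $\Pi$, depending on $\mu$, $r$ and $x$, such that for all $z\in\R^d$
\begin{equation}\label{eq:taylor}
|f_{\mu,r}(z)-\Pi(z)|\lesssim|z-x|^\rho\bigl(|z-x|^{\rho\wedge1}+(t-r)^c\bigr)\jb{z-x}^C .
\end{equation}
Let $\mathbf p$ be the vector of Taylor polynomials of $\bX_r$ at $x$. We take degree $\lfloor\rho\rfloor$ for the components of order $k_0$, and degree $\lfloor\rho\rfloor+1$ for the others. For $z$ near $x$, the respective remainders are $O(|z-x|^\rho)$ and $O(|z-x|^{\rho+1})$. On the segment from $\mathbf p(z)$ to $\bX_r(z)$, the derivative $\partial G_\mu/\partial u_{\mu'}(z,\cdot)$ differs from $g_{\mu\mu'}(x)$ by $O(|z-x|^{\rho\wedge1}+(t-r)^c)$, by Proposition~\ref{prop:reg}. By the mean value theorem, $f_{\mu,r}(z)$ thus agrees with the smooth function
\[
G_\mu(z,\mathbf p(z))-\sum_{|\mu'|=k_0}g_{\mu\mu'}(x)\,\mathbf p_{\mu'}(z)
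\]
up to the error in \eqref{eq:taylor}. Let $\Pi$ be the Taylor polynomial of this function at $x$, of degree $\lfloor\rho\rfloor+1$. Then \eqref{eq:taylor} holds near $x$. It holds away from $x$ because $f_{\mu,r}$ and the coefficients of $\Pi$ are bounded.

We apply Duhamel's formula to \eqref{eq:R} on $[t/2,t]$. The kernels of Lemma~\ref{lem:kernel} annihilate $\Pi$. So the first sum contributes to $\partial^{\mu''}P_jR_t(x)$ at most a constant times
\[
2^{j(|\mu''|+k-k_0-\rho)}\int_0^te^{-c_0u2^{j\alpha}}\bigl(2^{-j(\rho\wedge1)}+u^c\bigr)\dd u
\lesssim2^{j(|\mu''|-\eta-k_0-\rho)}\bigl(2^{-j(\rho\wedge1)}+2^{-j\alpha c}\bigr),
\]
where $c_0>0$ is the constant of that lemma. By \eqref{eq:schauder}, the second sum contributes $\lesssim2^{j(|\mu''|-\eta-k_0-\rho-1)}$. The initial term and $\mathcal R'$ contribute less than any power of $2^{-j}$. Taking $\rho$ close to $s-k_0$ and $c$ close to $\beta/\alpha$ gives \eqref{eq:contr}.
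\end{proof}

We come to the main theorem. Under (L), the random variables $B_n$ are given by \eqref{eq:ZB} and \eqref{eq:a}.

\begin{theorem}\label{thm:main}
Let $d\le3$, $s>0$, $q\ge1$ and $M>s+d/4$, and let $\cZ\sim\cN(0,\varsigma^{2q}\Sigma_{11})$.
\begin{enumerate}[(i)]
\item Under (S),
\begin{equation}\label{eq:clt}
N^{d/2}\bigl(V_N(X_t)-V_\infty\bigr)\xrightarrow{d}\cZ .
\end{equation}
\item Assume (L), $M>k_0+d/2$ and $\kappa>d/2$. If $k$ is odd, or if $\eta>d/2$, then \eqref{eq:clt} holds. In general,
\[
N^{d/2}\Bigl(V_N(X_t)-V_\infty-\sum_{n=1}^Jh^{n\eta}B_n\Bigr)\xrightarrow{d}\cZ .
\]
\item Assume (L) and $M>k_0+d/2$. If $\eta<d/2$, then $h^{-\eta}(V_N(X_t)-V_\infty)\to B_1$ in probability. If $\eta=d/2$, then $N^{d/2}(V_N(X_t)-V_\infty)\to\cZ+|Q|^{1/2}B_1$ in law, with $\cZ$ independent of $B_1$.
\end{enumerate}
The convergence in (i) and (ii) is mixing. For $d=1$, the condition $M>k_0+d/2$ is automatic.
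\end{theorem}

\begin{proof}
Note that $\nu>d/4$ and $d\le3$ imply $\nu+1>d/2$. Under (S), the distribution $\chi X_t-U_t$ is of class $\cC^{s+\eta'}$ near $Q$, by Proposition~\ref{prop:local}(ii). By \eqref{eq:schauder}, $\chi X_t$ is then $(\eta',1)$-controlled with $a\equiv0$. Under (L), it is $(\kappa,b)$-controlled by Proposition~\ref{prop:contr}, and
\[
\nu+b=(M-k_0)\wedge(\nu+1)>d/2 .
\]
In both cases \eqref{eq:expansion} holds for $X_t$. Parts (i) and (ii) now follow from Theorem~\ref{thm:gauss}, since $B_n=0$ when $a\equiv0$ or $k$ is odd, and $J=0$ when $\eta>d/2$. Part (iii) follows in the same way, because $\kappa>\eta$ and $N^{d/2}h^{d/2}=|Q|^{1/2}$. Finally, $M>s>k_0$ gives $M\ge k_0+1$.
\end{proof}

The range of $M$ cannot be enlarged, even for the linear equation.

\begin{proposition}\label{prop:sharp}
If $s<M\le s+d/4$, then $N^{d/2}(V_N(\overline X_t)-m_N)$ is not tight, for any deterministic sequence $m_N$.
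\end{proposition}

\begin{proof}
Let $r_{ii'}$ be the covariances of the variables $Z_i^{(1)}(\overline X_t)$. By Proposition~\ref{prop:local}(ii), these variables differ from $Z^{(1)}_i(U_t)$ by $O(h^\nu)$ in $L^2(\Omega)$. Hence $r_{ii'}\to\varsigma^2\rho_{11}(i-i')$, uniformly for bounded $i-i'$. The spectral density of $\rho_{11}$ is at least $c\,\xi_1^{2M}|\xi|^{-2s-d}$ near the origin, and this is not square integrable when $\nu\le d/4$. By Fatou's lemma,
\[
\Gamma_N^2:=N^{-d}\sum_{i,i'}r_{ii'}^2\to\infty .
\]
Let $Y_N=N^{d/2}(V_N(\overline X_t)-\E V_N(\overline X_t))$. Projecting on the second chaos gives $\|Y_N\|_2\gtrsim\Gamma_N$. Lemma~\ref{lem:moment} with rank two gives $\|Y_N\|_4\lesssim\Gamma_N$. For an independent copy $Y'_N$, the Paley--Zygmund inequality yields $\bP(|Y_N-Y_N'|\ge c\Gamma_N)\ge c$ for some $c>0$. So $Y_N-Y_N'$ is not tight, which proves the claim.
\end{proof}

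We turn to the estimators. Whenever Theorem~\ref{thm:main} gives \eqref{eq:clt}, put $\widehat V_N=V_N(X_t)$ and $\Sigma_*=\Sigma_{11}$. If $k$ is even and $\eta\le d/2$, let $\omega_1,\dots,\omega_{J+1}$ solve the Vandermonde system
\[
\sum_w\omega_w=1,\qquad\sum_w\omega_ww^{n\eta}=0,\quad1\le n\le J,
\]
and put $\widehat V_N=\sum_w\omega_wV^{(w)}_N(X_t)$ and $\Sigma_*=\omega^\top\Sigma\omega>0$. This statistic uses the same observations, and it depends on $F$ only through its order $k$.

\begin{theorem}\label{thm:est}
Under the hypotheses of Theorem~\ref{thm:main}(i) or (ii), the following hold.
\begin{enumerate}[(i)]
\item If $\theta$ is known, then $\widehat{\sigma^q_N}=\tau_q^{-1}\bigl(2\theta/C_M(s)\bigr)^{q/2}\widehat V_N$ satisfies
\[
N^{d/2}\bigl(\widehat{\sigma^q_N}-\sigma^q\bigr)\xrightarrow{d}\cN\bigl(0,\sigma^{2q}\Sigma_*/\tau_q^2\bigr).
\]
\item If $\sigma$ is known, then $\widehat\theta_N=\frac12\sigma^2C_M(s)\bigl(\tau_q/|\widehat V_N|\bigr)^{2/q}$ satisfies
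\[
N^{d/2}\bigl(\widehat\theta_N-\theta\bigr)\xrightarrow{d}\cN\bigl(0,4\theta^2\Sigma_*/(q\tau_q)^2\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The weights cancel the terms $(wh)^{n\eta}B_n$ in \eqref{eq:expansion}. By Theorem~\ref{thm:gauss}, $N^{d/2}(\widehat V_N-V_\infty)\to\cN(0,\varsigma^{2q}\Sigma_*)$ in law. It remains to apply the delta method.
\end{proof}

Two remarks complete this section.
\begin{enumerate}
\item For $d=1$ and $s\notin\N$, Remark~\ref{rem:fbm} identifies $C_M(s)$ and $\Sigma_{11}$ with the constants $\nu_H\mu_{M,s}$ and $\sigma^2_{q,M,s}$ of \cite{CKP}. So the estimators proposed there are asymptotically normal for all such $s$.
\item The condition $\kappa>d/2$ is not claimed to be optimal. When $\kappa\le d/2$, we obtain only the expansion \eqref{eq:expansion} and Theorem~\ref{thm:main}(iii), and we do not know whether a central limit theorem at rate $N^{d/2}$ holds.
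\end{enumerate}

\section{Examples}\label{sec:ex}

In the examples, $X$ is a solution satisfying (L), and $M>s+d/4$.

\begin{example}[The setting of \cite{CKP}]
Let $d=1$, $\gamma\ge1/4$ and $F(u)=\sum_{n\le k}\partial_x^n[G_n(x,u)]$ with $k<\alpha$. Then $k_0=0$ and $s\ge\alpha/2$, so $\beta=1\wedge(\alpha/2)$. Thus $\kappa>1/2$, except when $k=0$ and $\alpha\le1/3$.
\begin{enumerate}[1)]
\item If $k$ is odd, then \eqref{eq:clt} holds for every $\alpha>k$. This covers
\[
F(u)=f(x,u)+g(x,u)\partial_xu
\]
for every $\alpha>1$, and in particular the advection-diffusion and Burgers equations.
\item If $k$ is even, then \eqref{eq:clt} holds for $\alpha>k+1/2$. For $k<\alpha\le k+1/2$, the leading bias is
\[
B_1=(-1)^{k/2}\,\frac{qV_\infty}{2\theta}\,\frac{C_M(s+\eta/2)}{C_M(s)}\,\frac1{|Q|}\int_Q\partial_uG_k(x,X_t(x))\,\dd x,
\]
and \eqref{eq:clt} fails unless this integral vanishes a.s. The estimators of Theorem~\ref{thm:est} remain asymptotically normal at rate $\sqrt N$ for all $\alpha>k$ if $k\ge2$, and for all $\alpha>1/3$ if $k=0$.
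\end{enumerate}
\end{example}

\begin{example}[Sharpness of (S)]
Let $F(u)=u$, $\alpha=d/2$ and $M>d/2$. Since $F$ is linear, the iteration in Proposition~\ref{prop:reg} can start from negative regularity, so (L) does hold, with $k=0$. The same proposition shows that $\widetilde X_t$ is locally of class $\cC^{s+\eta'}$ for every $\eta'<d/2$. However, $B_1$ is a positive constant, and \eqref{eq:clt} fails by Theorem~\ref{thm:main}(iii). So the exponent $d/2$ in (S) cannot be lowered.
\end{example}

\begin{example}[The Laplacian in dimensions two and three]
Let $\alpha=2$, $M\ge2$ and $F(u)=f(x,u)+\operatorname{div}G(x,u)$. Here $\eta=1\le d/2$, so Proposition~\ref{prop:reg} does not provide (S). Since $k=1$ and $\kappa=1+(s\wedge1)$, Theorem~\ref{thm:main}(ii) gives \eqref{eq:clt} for every $s>0$ if $d=2$, and for every $s>1/2$ if $d=3$. For $F(u)=|\nabla u|^2$ we have $k=k_0=1$. With $M\ge3$, we get \eqref{eq:clt} for $s>1$ if $d=2$, and for $s>3/2$ if $d=3$.
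\end{example}

\appendix
\section{Appendix}

We collect the facts from Gaussian analysis that were used above. The first is a version, for nonstationary vectors, of the estimate in \cite{NN}.

\begin{lemma}\label{lem:moment}
Let $(\xi_i)_{i\in I}$ be finitely many jointly Gaussian centered vectors in $\R$ or $\R^2$. Assume that the eigenvalues of their covariance matrices lie in $[C^{-1},C]$, and that the entries of $\E\xi_i\xi_{i'}^\top$ are bounded in absolute value by $\varrho_{ii'}$. Let $p\ge2$ and $n\in\{1,2\}$. If the variables $F_i=f_i(\xi_i)\in L^p$ have rank $n$, meaning that they have no component in the chaoses of order less than $n$, then
\[
\Bigl\|\sum_iF_i\Bigr\|_p\le C'\max_i\|F_i\|_p\Bigl(\sum_{i,i'}\varrho_{ii'}^n\Bigr)^{1/2},
\]
where $C'$ depends only on $C$ and $p$.
\end{lemma}

\begin{proof}
Realize the vectors by an isonormal process over a Hilbert space $\mathfrak H$. Let $\mathsf D$ be the Malliavin derivative and $\mathcal L$ the Ornstein--Uhlenbeck generator. Meyer's inequalities and the $L^p$ Poincar\'e inequality \cite[Section~1.5]{Nu} state that
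\[
\|\mathsf D^nG\|_p\lesssim\|(-\mathcal L)^{n/2}G\|_p\lesssim\|\mathsf D^nG\|_p+\|G\|_p,\qquad\|G-\E G\|_p\lesssim\|\mathsf DG\|_p ,
\]
the last one also for Hilbert space valued $G$. Hence $\|F\|_p\asymp\|\mathsf D^n(-\mathcal L)^{-n/2}F\|_p$ for $F$ of rank $n$.

The variable $u_i=\mathsf D^n(-\mathcal L)^{-n/2}F_i$ takes values in $\mathfrak H_i^{\otimes n}$, where $\mathfrak H_i$ is the subspace spanned by the components of $\xi_i$. By nondegeneracy, the product of the orthogonal projections on $\mathfrak H_i$ and $\mathfrak H_{i'}$ has norm $\lesssim\varrho_{ii'}$. Therefore
$\|\sum_iu_i\|^2\lesssim\sum_{i,i'}\varrho_{ii'}^n\|u_i\|\|u_{i'}\|$.
Taking $L^{p/2}$ norms gives the result.
\end{proof}

\begin{theorem}[Nualart--Peccati, Peccati--Tudor; {\cite[Theorems~5.2.7 and 6.2.3]{NP}}]\label{thm:fourth}
Consider a sequence of vectors whose components are multiple Wiener integrals $I_n(f_N)$ of fixed orders $n\ge1$, with symmetric kernels. Assume that the covariance matrices converge to $\Gamma$, and that for each component $\|f_N\otimes_rf_N\|\to0$ for $1\le r\le n-1$. Then the vectors converge in law to $\cN(0,\Gamma)$.
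\end{theorem}

\end{document}
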